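# Changing the path by a sup-convolution: a short proof of the Friz–Gassiat–Lions–Souganidis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friz, Gassiat, Lions and Souganidis proved that the solution of $du=F(D^2u,Du,u,x,t)\,dt+(g^{-1}(x)Du\cdot Du)\,d\xi$ is continuous in the path $\xi$ for the uniform norm. We give a short proof of their estimates. A sup-convolution with time-dependent radius turns a subsolution for one path into a subsolution for another, up to an explicit constant. The theorem then follows from ordinary comparison for a single equation. One argument covers the first- and second-order cases, under weaker hypotheses.

## 1. The theorem

Let $g\in C^2(\mathbb R^N;\mathcal S^N)$ satisfy $\Lambda^{-1}I\le g\le\Lambda I$. Put
$$H(x,p)=g(x)^{-1}p\cdot p,\qquad L(x,w)=\tfrac14 g(x)w\cdot w,\qquad E(x,y)=\inf\int_0^1L(\sigma,\dot\sigma)\,ds,$$
where $\sigma$ ranges over $C^1$ curves from $x$ to $y$. Then $d=\sqrt E$ is a distance comparable to the Euclidean one. For $\xi\in C^1([0,T])$ consider
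$$u_t=F(D^2u,Du,u,x,t)+H(x,Du)\,\dot\xi\qquad\text{in }\mathbb R^N\times(0,T].\tag{1}$$

A triple $(b,p,X)$ is a *superjet* of $u$ at $(x,t)$, with $0<t\le T$, if for $t+s\le T$
$$u(x+h,t+s)\le u(x,t)+bs+p\cdot h+\tfrac12Xh\cdot h+o(|s|+|h|^2).$$
A *$\xi$-subsolution* is a bounded upper semicontinuous function on $\mathbb R^N\times[0,T]$ whose superjets satisfy (1) with "$\le$". Subjets and supersolutions are defined symmetrically.

A *modulus* is a nondecreasing subadditive function with $\omega(0+)=\omega(0)=0$. It is therefore continuous and grows at most linearly. For $A\in\mathcal S^{2N}$ we write $A[h,k]=A(h,k)\cdot(h,k)$.

We treat two cases together.

**Case I.** $F\equiv0$. Here we set $\rho=f=0$, $\omega_R=0$, $\Upsilon=\infty$ and $0/0=0$.

**Case II.** The following hold.

* **(F1)** $F$ is nondecreasing in $X$ and uniformly continuous on sets where $(X,p,r)$ is bounded, and $f:=\sup|F(0,0,0,\cdot,\cdot)|<\infty$.
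* **(F2)** For some $\rho>0$, the map $r\mapsto F(X,p,r,x,t)+\rho r$ is nonincreasing.
* **(F3)** For some $\Upsilon>0$, $E$ is twice differentiable with bounded Hessian on $\{d<\Upsilon\}$. At a point $(x,y)$ of this set write $(p,q,A)=(D_xE,-D_yE,D^2E)$. For each $R$ there is a modulus $\omega_R$ such that
$$F(X,\alpha p,r,x,t)-F(Y,\alpha q,r,y,t)\le\omega_R\big(\alpha E(x,y)+d(x,y)\big)\tag{2}$$
whenever $\alpha>0$, $|r|\le R$, and $Xh\cdot h-Yk\cdot k\le\alpha A[h,k]$ for all $h,k$.

Let $u_0,v_0\in BUC(\mathbb R^N)$, and let $\mu$ be the minimum of their moduli of continuity with respect to $d$. For $\xi,\zeta\in C^1([0,T])$ and $\gamma\ge0$ set
$$I_\gamma(t)=\int_0^te^{\gamma s}(\dot\xi-\dot\zeta)\,ds,\qquad \Delta_\gamma^\pm=\max_{[0,T]}(\pm I_\gamma),\qquad \Delta_\gamma=\Delta_\gamma^++\Delta_\gamma^-,$$
$$K=\|u_0\|_\infty+\|v_0\|_\infty+\frac{2f}{\rho},\qquad \theta(\Delta)=\sup_{r\ge0}\Big[\mu(r)-\frac{r^2}{2\Delta}\Big],\qquad \tilde\theta(\gamma)=\sup_{s\ge0}\Big[\omega_K(s)-\frac{\gamma s}2\Big].$$
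With $\theta(0)=0$, the function $\theta$ is continuous and nondecreasing. Also $\tilde\theta(\gamma)\to0$ as $\gamma\to\infty$.

**Theorem 1.** *Let $u$ be a $\xi$-subsolution with $u(\cdot,0)\le u_0$, and let $v$ be a $\zeta$-supersolution with $v(\cdot,0)\ge v_0$. In Case I,*
$$\sup(u-v)\le\sup(u_0-v_0)+\theta(\Delta_0^+).$$
*In Case II, for every $\gamma>0$ with $4K\Delta_\gamma<\Upsilon^2$,*
$$\sup(u-v)\le\sup(u_0-v_0)_++\theta(\Delta_\gamma^+)+\frac1\rho\,\tilde\theta(\gamma)+\frac1\rho\,\omega_K\big(2\sqrt{K\Delta_\gamma}\big).$$

**Theorem 2.** *For $\xi\in C^1$, equation (1) has a unique solution $S^\xi u_0\in BUC(\mathbb R^N\times[0,T])$ with initial value $u_0$. The map $(u_0,\xi)\mapsto S^\xi u_0$ has a unique continuous extension to $BUC(\mathbb R^N)\times C([0,T])$, and*
$$\|S^\xi u_0-S^\zeta v_0\|_\infty\le\|u_0-v_0\|_\infty+\Phi(\|\xi-\zeta\|_\infty).\tag{3}$$
*Here $\Phi:[0,\infty)\to[0,\infty]$ is nondecreasing, $\Phi(0+)=\Phi(0)=0$, and $\Phi$ depends on $u_0,v_0$ only through their sup norms and moduli.*

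These statements contain Theorems 1.1–1.3 of [FGLS], with the same constants. The structure condition there requires (2), with $\varepsilon$ added to the argument of $\omega_R$, whenever $\varepsilon>0$ and
$$-(\alpha^2\varepsilon^{-1}+\|A\|)I\le\operatorname{diag}(X,-Y)\le\alpha A+\varepsilon A^2 .$$
If $\operatorname{diag}(X,-Y)\le\alpha A$, these inequalities hold for all small $\varepsilon$, and letting $\varepsilon\to0$ gives (2). Condition (F2) is the standing normalization of [FGLS].

We have corrected three misprints in their statement, as their proof requires: the second $F$ in (2) is evaluated at $y$, the constant $K$ involves $|F|$, and the initial condition for $v$ is $v_0$.

## 2. Previous proofs and what is new

The proof in [FGLS] follows the method of [LS]. It builds classical solutions of a doubled Hamilton–Jacobi equation near the diagonal and uses them to compare the two different equations by doubling variables. This is done once for each case. In Case II it uses the parabolic Crandall–Ishii lemma with a Riemannian penalty and follows four error terms through three limits.

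The same method has been applied to other convex Hamiltonians [Se, So]. For $F\equiv0$, Gassiat, Gess, Lions and Souganidis [GGLS] obtain continuity in the path from the control formula, with no smoothness of the distance. That formula is not available for general $F$, and I know of no other proof of Case II.

**The new step is Lemma 4: changing the path amounts to changing the unknown.** Its proof is a Taylor expansion at one point, with no maximum principle and no localization. The same lemma reduces uniqueness for a single path to the semiconvex case, where uniform continuity of $F$ suffices. There is no doubled equation, and the only maximum principle argument involves one path and does not mention $E$.

The argument also removes hypotheses of [FGLS]:

* In Case I it needs no positive injectivity radius and no smallness of $\xi-\zeta$.
* In Case II it needs the structure condition only without the term $\varepsilon A^2$, and it does not need $\Delta_\gamma^-<1$.

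Several ingredients are borrowed. The kernel $E/a(t)$ below is the test function of [FGLS], put to a different use. Regularizing subsolutions by sup-convolution goes back to [JLS]; see [KL] for a Riemannian version. Replacing a distance function by a smooth upper support is Calabi's device [C], and the displaced geodesic in Lemma 3 appears in [FGLS, Proposition 4.3].

No result of [FGLS] is used. We use the existence of minimizing geodesics, Perron's method (for existence only), and the following fact.

**Sum rule** [DE]. *Let $u$ and $-v$ be real-valued and upper semicontinuous near $z\in\mathbb R^n$. Suppose $u-v-\varphi$ has a local maximum at $z$, with $\varphi\in C^2$. Then there are points $z_j,z_j'\to z$, second-order superjets $(P_j,M_j)$ of $u$ at $z_j$, and subjets $(P_j',M_j')$ of $v$ at $z_j'$, such that*
$$u(z_j)\to u(z),\quad v(z_j')\to v(z),\quad P_j-P_j'\to D\varphi(z),\quad M_j-M_j'\to D^2\varphi(z).$$

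This is a corollary of the Euclidean theorem on sums [CIL, Theorem 3.2], and it involves no equation, metric or path. Some such input is to be expected, since Theorem 1 with $\xi=\zeta$ is a second-order comparison principle.

## 3. Changing the path

**Lemma 3 (eikonal equation).** *For all $x,y$ there is a triple $(p,q,A)$ such that $H(x,p)=H(y,q)=E(x,y)$ and*
$$E(x+h,y+k)\le E(x,y)+p\cdot h-q\cdot k+\tfrac12A[h,k]+o(|h|^2+|k|^2).$$
*In Case II, if $d(x,y)<\Upsilon$, the triple in (F3) has these properties.*

*Proof.* The metric $g$ is complete, so $E(x,y)$ is attained by a geodesic $\sigma$. It has constant speed, so $L(\sigma,\dot\sigma)\equiv E(x,y)$.

Let $\psi(h,k)$ be the integral of $L$ along the curve $\sigma(s)+(1-s)h+sk$. Then $\psi\in C^2$ and $\psi(h,k)\ge E(x+h,y+k)$, with equality at the origin. By the first variation formula, $D\psi(0)=(p,-q)$, where
$$p=-\tfrac12g(x)\dot\sigma(0),\qquad q=-\tfrac12g(y)\dot\sigma(1).$$
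Hence $H(x,p)=H(y,q)=E(x,y)$, and we take $A=D^2\psi(0)$. Where $E$ is differentiable we have $DE=D\psi(0)$, so the last assertion follows from Taylor's formula. ∎

Call a subsolution *tame* if, for some $C$, all its superjets satisfy $|p|\le C$ and $X\ge-CI$. Call a supersolution tame if all its subjets satisfy $|p|\le C$ and $X\le CI$. In Case I matrices do not enter the equation, and we omit all bounds on them, here and below.

**Lemma 4 (change of path).** *Let $u$ be a $\xi$-subsolution with $|u|\le R$ and $\sup u-\inf u\le R$. Let $\gamma\ge0$, and let $a\in C^1([0,T])$ be positive with*
$$\dot a+\gamma a=\dot\zeta-\dot\xi,\qquad \ell:=\sqrt{R\max a}<\Upsilon.\tag{4}$$
*Put*
$$U(y,t)=\sup_x\Big[u(x,t)-\frac{E(x,y)}{a(t)}\Big],\qquad \kappa=\omega_R(\ell)+\sup_{s\ge0}\,[\omega_R(s)-\gamma s].$$
*Then $U-c$ is a tame $\zeta$-subsolution for every real $c\ge\kappa/\rho$.*

*Proof.* Since $E$ is continuous and comparable to $|x-y|^2$, the supremum is attained and $U$ is upper semicontinuous. Also $u\le U\le\sup u$.

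Let $(b,P,Y)$ be a superjet of $U$ at $(y,t)$, and let $x$ attain the supremum. Write $\alpha=1/a$, $r=u(x,t)$ and $E=E(x,y)$. Then $\alpha(t)E=r-U(y,t)\le R$, so $d(x,y)\le\ell<\Upsilon$. Take $(p,q,A)$ from Lemma 3, using the triple of (F3) in Case II.

By the definition of $U$,
$$u(x+h,t+s)\le U(y+k,t+s)+\alpha(t+s)\,E(x+h,y+k),$$
with equality when $h,k,s$ vanish. Expand the right side, evaluating functions of time at $t$. With $Q(h,k)=Yk\cdot k+\alpha A[h,k]$ we get
$$u(x+h,t+s)\le r+(b+\dot\alpha E)s+\alpha p\cdot h+(P-\alpha q)\cdot k+\tfrac12Q(h,k)+o(|s|+|h|^2+|k|^2).\tag{5}$$

Taking $h=0$ and $s=0$ gives $P=\alpha q$ and $Q(0,\cdot)\ge0$. Thus
$$H(y,P)=\alpha^2E\le R\max\alpha,\qquad Y\ge-\|A\|(\max\alpha)I,$$
which proves tameness.

It remains to prove the subsolution inequality. Since $F$ is continuous, it suffices to prove it with $Y+\varepsilon I$ in place of $Y$. So we may assume that $Q(0,\cdot)$ is positive definite. Then $Q(h,\cdot)$ attains its minimum at a point $k(h)$ that is linear in $h$, and the minimum is a quadratic form $Xh\cdot h$. By construction,
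$$Xh\cdot h-Yk\cdot k\le\alpha A[h,k]\quad\text{for all }h,k.$$

Taking $k=k(h)$ in (5) shows that $(b+\dot\alpha E,\alpha p,X)$ is a superjet of $u$ at $(x,t)$. By (4), $\dot\alpha=\gamma\alpha+\alpha^2(\dot\xi-\dot\zeta)$. Since $H(x,\alpha p)=\alpha^2E$, the inequality for $u$ reads
$$b+\gamma\alpha E+\alpha^2E\,(\dot\xi-\dot\zeta)\le F(X,\alpha p,r,x,t)+\alpha^2E\,\dot\xi .$$
The terms in $\dot\xi$ cancel. Using $\alpha^2E=H(y,P)$ and (2), we obtain
$$\begin{aligned}
b-H(y,P)\dot\zeta&\le F(Y,P,r,y,t)+\omega_R(\alpha E+\ell)-\gamma\alpha E\\
&\le F(Y,P,r,y,t)+\kappa\\
&\le F(Y,P,U(y,t)-c,y,t).
\end{aligned}$$
The last step uses (F2), $r\ge U(y,t)$ and $\rho c\ge\kappa$. ∎

## 4. Comparison for a single path

**Lemma 5.** *Let $u$ be a $\xi$-subsolution and $v$ a $\xi$-supersolution, with $u(\cdot,0)\le w\le v(\cdot,0)$ for some $w\in BUC(\mathbb R^N)$. Then $u\le v$.*

*Proof. Reduction to tame functions.* Apply Lemma 4 with a fixed large $R$, with $\zeta=\xi$, and with $a=\gamma^{-1}e^{-\gamma t}$. As $\gamma\to\infty$ we have $\ell\to0$, $\kappa\to0$, and $U(\cdot,0)\le w+o(1)$ uniformly. So there are constants $c_\gamma\to0$ such that $U-c_\gamma$ is a tame subsolution, is at most $w$ at time $0$, and is at least $u-c_\gamma$.

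The same applies to $-v$. It is a $(-\xi)$-subsolution for the operator $-F(-X,-p,-r,x,t)$, which satisfies the same hypotheses (use (2) at the pair $(y,x)$). It therefore suffices to treat tame $u$ and $v$.

*The tame case.* Suppose $u>v$ somewhere, and let $\varphi=\eta t+\delta\sqrt{1+|x|^2}$. For a fixed small $\eta>0$ and all small $\delta>0$, the function $u-v-\varphi$ attains a positive maximum at some $(x,t)$. There $t>0$ and $u>v$.

Extend $u$ and $-v$ beyond time $T$ by a constant strictly below their infima, and apply the sum rule in $\mathbb R^{N+1}$. The values at $z_j,z_j'$ converge, so these points eventually have times in $(0,T]$. Keeping the spatial blocks of the matrices, we get superjets $(b_j,p_j,X_j)$ of $u$ and subjets $(b_j',q_j,Y_j)$ of $v$ with
$$b_j-b_j'\to\eta,\qquad |p_j-q_j|\le\delta+o(1),\qquad \|X_j-Y_j\|\le\delta+o(1).$$

By tameness, $|p_j|,|q_j|\le C$, $X_j\ge-CI$ and $Y_j\le CI$. So along a subsequence $p_j,q_j,X_j,Y_j$ converge to limits $p,q,X,Y$ of norm at most $C+\delta$. Subtract the two viscosity inequalities, pass to the limit, and use (F2). With $r=v(x,t)<u(x,t)$ this gives
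$$\eta\le F(X,p,r,x,t)-F(Y,q,r,x,t)+\big(H(x,p)-H(x,q)\big)\dot\xi(t).$$
Here $|p-q|\le\delta$ and $\|X-Y\|\le\delta$, and $C$ does not depend on $\delta$. By uniform continuity the right side tends to $0$ with $\delta$, a contradiction. ∎

## 5. Proofs of the theorems

*Proof of Theorem 1.* If $B\ge f/\rho$, the constants $B$ and $-B$ are respectively a supersolution and a subsolution for every path. Put
$$B_1=\|u_0\|_\infty+f/\rho,\qquad B_2=\|v_0\|_\infty+f/\rho.$$
Lemma 5 gives $u\le B_1$. So $\max(u,-B_2)$ is a $\xi$-subsolution with values in $[-B_2,B_1]$.

Apply Lemma 4 to this function, with $R=B_1+B_2=K$ and any positive $a$ satisfying (4). Since $-B_2\le v_0$ and $u_0(x)-v_0(y)\le\sup(u_0-v_0)+\mu(d(x,y))$, we have
$$U(\cdot,0)\le v_0+m,\qquad m:=\sup(u_0-v_0)_++\theta\big(a(0)/2\big).$$
If $\kappa<\infty$, then $U-\max(m,\kappa/\rho)$ is a $\zeta$-subsolution that starts below $v_0$. By Lemma 5 it stays below $v$. Hence, for all $x,y,t$,
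$$u(x,t)-v(y,t)\le\frac{E(x,y)}{a(t)}+\max\Big(m,\frac\kappa\rho\Big).\tag{6}$$
This also holds trivially if $\kappa=\infty$.

Now take $x=y$ and
$$a(t)=e^{-\gamma t}\big(2\Delta_\gamma^++\varepsilon-I_\gamma(t)\big).$$
Then $0<a\le2\Delta_\gamma+\varepsilon$, so (4) holds for small $\varepsilon>0$, and
$$\kappa\le\tilde\theta(\gamma)+\omega_K\big(\sqrt{K(2\Delta_\gamma+\varepsilon)}\big).$$
Letting $\varepsilon\to0$ in (6) proves Case II. In Case I take $\gamma=0$, after subtracting a constant from $u$ and $u_0$ so that $\sup(u_0-v_0)=0$. ∎

*Proof of Theorem 2.* First let $\xi\in C^1$. Given $\varepsilon>0$, let $\phi$ be a mollification of $u_0$ with $|\phi-u_0|\le\varepsilon$. For large $C_\varepsilon$, the functions $\phi\pm(\varepsilon+C_\varepsilon t)$ are a supersolution and a subsolution. The constant $C_\varepsilon$ depends on $u_0$ only through its sup norm and modulus.

Let $u$ be the supremum of all subsolutions that are at most $u_0$ at time $0$. By Lemma 5 it lies between these barriers, so
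$$|u(\cdot,t)-u_0|\le2\varepsilon+C_\varepsilon t.\tag{7}$$
By Perron's method [CIL, §4], the upper and lower semicontinuous envelopes of $u$ are a subsolution and a supersolution. By (7) and Lemma 5 they coincide, and $u$ is the unique solution.

Apply (6) with $v=u$, $\zeta=\xi$ and $a=\gamma^{-1}e^{-\gamma t}$. It gives $u(x,t)-u(y,t)\le\gamma e^{\gamma T}E(x,y)+o(1)$, uniformly as $\gamma\to\infty$. So the functions $u(\cdot,t)$ share a modulus of continuity. Restarting (7) at an arbitrary time then gives uniform continuity in $t$.

Integration by parts gives $\Delta_\gamma^\pm\le2e^{\gamma T}\|\xi-\zeta\|_\infty$. So Theorem 1 yields (3) for $C^1$ paths. In Case I we take $\Phi(r)=\theta(2r)$. In Case II we take
$$\Phi(r)=\inf\Big\{\theta(2e^{\gamma T}r)+\frac{\tilde\theta(\gamma)+\omega_K\big(4\sqrt{Ke^{\gamma T}r}\big)}\rho\ :\ \gamma>0,\ 16Ke^{\gamma T}r<\Upsilon^2\Big\}.$$
This function is nondecreasing. Letting $r\to0$ and then $\gamma\to\infty$ shows that $\Phi(0+)=\Phi(0)=0$.

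Thus $\xi\mapsto S^\xi u_0$ is uniformly continuous, and it extends uniquely to $C([0,T])$. Mollifying two paths with the same kernel does not increase their distance, so (3) persists. Joint continuity follows from
$$\|S^\xi u_0-S^\zeta v_0\|_\infty\le\|S^\xi u_0-S^\zeta u_0\|_\infty+\|u_0-v_0\|_\infty.\qquad∎$$

## 6. Complement: Isaacs operators

This section is not needed for the theorems. To apply their result to Isaacs operators, [FGLS, §4] first prove that $E$ is $C^2$ in a uniform strip around the diagonal, using the linearized geodesic flow and the inverse function theorem. That step can also be dropped.

Our proof used (F3) only through the following property. At each pair with $d<\Upsilon$, *some* triple as in Lemma 3 satisfies (2), with $\|A\|$ bounded when $d$ is bounded.

Let $g\in C_b^2$, and let
$$F=\inf_i\sup_j\big\{\operatorname{tr}\big(\Sigma_{ij}\Sigma_{ij}^T(p,x)X\big)+\beta_{ij}(p,x)-\lambda_{ij}(x)r\big\}$$
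satisfy (F1) and (F2). Write $\tau=|x-y|$. As in [FGLS], assume that, uniformly in the indices, the coefficients are bounded and, for some modulus $\omega$,
$$|\Sigma(p,x)-\Sigma(q,y)|\le C\Big(\tau+\frac{|p-q|}{|p|+|q|}\Big),\qquad|\lambda(x)-\lambda(y)|\le\omega(\tau),$$
$$|\beta(p,x)-\beta(q,y)|\le\omega\big((1+|p|+|q|)\tau+|p-q|\big).$$

Take the triple given by $\psi$ in Lemma 3. Then $|p|$, $|q|$ and $|\dot\sigma|$ are comparable to $\tau$. Differentiating $\psi$ under the integral sign, and using $(p-q)\cdot h=D\psi(0)\cdot(h,h)$, gives
$$|p-q|\le C\tau^2,\qquad |A[h,k]|\le C|h-k|^2+C\tau^2(|h|^2+|k|^2).$$

Let $h,k$ be corresponding columns of $\Sigma(\alpha p,x)$ and $\Sigma(\alpha q,y)$. They are bounded and $|h-k|\le C\tau$. So the matrix condition in (F3) gives $Xh\cdot h-Yk\cdot k\le C\alpha\tau^2$. Summing over the columns, the left side of (2) is at most
$$C\alpha\tau^2+\omega(\tau+C\alpha\tau^2)+R\,\omega(\tau).$$
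Since $\tau$ is comparable to $d$, this proves (2) for all $x,y$. Hence Theorems 1 and 2 hold for these operators with $\Upsilon=\infty$, that is, with no smallness condition on $\xi-\zeta$.
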